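\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,geometry,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\TT}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ker}{\mathsf{K}}
\newcommand{\hel}{\mathsf{h}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\join}{join}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\er}{er}
\DeclareMathOperator{\KL}{KL}

\title{Sublogarithmic Gap Result for LCLs on Regular Trees in Quantum-LOCAL}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
Every locally checkable labeling problem (LCL) on unrooted regular trees that has an $o(\log n)$-round quantum-LOCAL algorithm also has an $O(\log\log n)$-round classical randomized algorithm.
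To prove this, we imitate the quantum output distribution classically up to a small constant density of errors, and then remove all errors through a rake-and-compress decomposition of a region that surrounds them.
It follows that, for LCLs on regular trees, quantum communication saves at most a constant factor and an additive $O(\log\log n)$ rounds, and that no such problem has quantum complexity between $\omega(\log\log n)$ and $o(\log n)$.

\section{Introduction}

A central question about the LOCAL model is which locally checkable labeling problems (LCLs)~\cite{NS95} become easier when nodes can exchange qubits~\cite{GKM09}.
Trees are the natural place to look for a full answer, because their classical landscape is known.
The randomized complexity of a solvable LCL on trees is $O(\log^* n)$, $\Theta(\log\log n)$, $\Theta(\log n)$, or $\Theta(n^{1/k})$ for an integer $k$~\cite{CKP19,CP19,CHLPU18,Chang20}.
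On the quantum side, the following is known.
\begin{enumerate}
\item Dhar et al.~\cite{Dhar24} ruled out quantum advantage for problems of deterministic complexity $\omega(\log^* n)$ on rooted regular trees, and $\omega(\log n)$ on unrooted regular trees.
\item Flin, Li, and Suomela~\cite{FLS26} solved every $O(\log^* n)$-round LCL in $O(1)$ quantum rounds. This completed the classification for rooted regular trees.
\item D'Amore and Lievonen~\cite{DL26} turned every $n^{o(1)}$-round quantum algorithm for an LCL on trees into an $O(\log n)$-round deterministic algorithm.
\item Within the $O(\log n)$ region of unrooted trees, there are lower bounds for particular problems: $\Omega(\log n)$ for $3$-coloring~\cite{CR24}, and $\omega(1)$ for sinkless orientation~\cite{BG26}.
\end{enumerate}
The general results for unrooted trees all stop at $\log n$.
This is the time needed to compute a rake-and-compress decomposition, which supplies the order in which a classical algorithm labels the tree.
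In less time, a regular tree cannot be told apart from an expander of large girth, and no such order is available.
The results above therefore leave room for an LCL on regular trees that takes $O(1)$ quantum rounds and $\Theta(\log n)$ randomized rounds.

We show that there is no such problem.
\emph{If an LCL on unrooted regular trees can be solved in $o(\log n)$ quantum rounds, then it can be solved in $O(\log\log n)$ classical randomized rounds} (Theorem~\ref{thm:main}).
The bound is optimal, since sinkless orientation has randomized complexity $\Theta(\log\log n)$~\cite{BFH16,GS17}.
Together with~\cite{Dhar24}, this puts every solvable LCL on regular trees in one of three classes:
\begin{enumerate}
\item $O(\log\log n)$ in randomized LOCAL and in quantum-LOCAL;
\item $\Theta(\log n)$ in deterministic, randomized, and quantum-LOCAL;
\item $\Theta(n^{1/k})$ in all three models, with the same $k$.
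\end{enumerate}
In particular, every classical randomized lower bound of $\omega(\log\log n)$ on regular trees yields a quantum lower bound of $\Omega(\log n)$, regardless of how it was proved.

Our argument gives a more general statement, which does not mention quantum computation.
Suppose that an invariant $T$-dependent distribution on the infinite regular tree violates each constraint with probability at most $2^{-CT}$, where $C$ depends only on the problem.
Then the problem can be solved in $O(\log\log n)$ randomized rounds (Theorem~\ref{thm:process}).
For distributions produced by classical algorithms, this is the speedup theorem of Chang and Pettie~\cite{CP19}, combined with the algorithm of Chang et al.~\cite{CHLPU18} for the Lov\'asz local lemma on trees.
That route applies the local lemma to the independent random bits of the nodes.
A quantum algorithm does not come with such bits, so a different proof is needed.

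The results have two limits.
They concern regular trees without inputs, as defined in~\cite{Dhar24}: our sampling procedure needs each node to know what the tree looks like far away, and trees with arbitrary degrees or inputs remain open.
They also do not classify the quantum complexities inside the $O(\log\log n)$ class.

\section{Preliminary definitions}

Fix $\Delta\ge3$.
A finite tree is \emph{regular} if all its degrees are $1$ or $\Delta$.
We write $\TT$ for the infinite $\Delta$-regular tree, $V$ for its node set, and $o$ for a fixed node.
For adjacent nodes $u,v$, the \emph{half-tree} $H(u,v)$ is the component of $v$ after the edge $uv$ is removed; its root is $v$.
Appendix~\ref{app:prelim} collects the facts from information theory that we use.

\subsection{The models}

In the LOCAL model, nodes know $n$, hold distinct $O(\log n)$-bit identifiers, and communicate with their neighbors in synchronous rounds.
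Messages and local computation are unrestricted.
Randomized LOCAL adds private random bits.
In quantum-LOCAL, nodes apply arbitrary local quantum operations and send qubits, starting without shared entanglement.
Our quantum lower bound holds for success probability $1-1/n$, and our classical algorithms succeed with probability $1-n^{-c}$ for any desired constant $c$.

A \emph{configuration} $x$ assigns a label from a finite alphabet to each half-edge of $\TT$.
For $A\subseteq V$, we write $x_A$ for the labels at the nodes of $A$.
A \emph{process} is a probability distribution on configurations that is invariant under all automorphisms of $\TT$.
It is \emph{$T$-dependent} if $x_A$ and $x_B$ are independent whenever $\dist(A,B)>T$.
We always take $T\ge1$.

A \emph{constant-round algorithm} on $\TT$ is a classical algorithm without identifiers, in which each node uses private random bits and numbers its ports uniformly at random.
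If it runs for $r$ rounds, its output is a $2r$-dependent process.
It can also be run on a finite regular tree $G$: we view $G$ as a subtree of $\TT$, and each leaf simulates the missing part.

\subsection{Locally checkable labeling problems}

An LCL $\Pi$ on regular trees consists of a finite alphabet $\Sigma$, a family of allowed multisets of $\Delta$ labels, and a family of allowed multisets of two labels~\cite{Dhar24}.
A solution labels the half-edges so that every node of degree $\Delta$ and every edge sees an allowed multiset.
In a configuration, a node is \emph{violated} if its own constraint or that of an incident edge fails.
The \emph{violation probability} of a process is the probability that $o$ is violated.

\section{Overview of the analysis}

Running a quantum algorithm for a fixed large $n$ on $\TT$ gives a $T$-dependent process $\mu$ with very small violation probability.
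From then on $\mu$ and $T$ are fixed, and our classical algorithm has two stages.

The first stage imitates $\mu$ on balls of constant radius, up to an arbitrarily small constant error (Section~\ref{sec:sampling}).
Each node keeps its own sample of the whole tree, and the edges merge these samples at random times.
When concurrent merges conflict on an edge, that edge hides the conflict from both endpoints.
Every node thus holds an exact sample at all times, and errors do not spread.

The second stage removes the remaining errors (Section~\ref{sec:repair}).
The difficulty is that the first stage runs for a number of rounds $r$ over which we have no control.
Its errors have constant density and may be correlated up to distance $2r$, so the usual criteria for the local lemma and for shattering do not apply.
We instead use $\mu$ a second time.
Finite dependence implies that almost every edge can be given any common pair of labels by a bounded change on one side.
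It then suffices to surround the errors by a region whose components are far apart and can be labeled from scratch.

\subsection{Hierarchical decomposition around a sparse set}

Let $Z$ be a set of nodes of a finite tree $G$.
An \emph{$(m,L)$-enclosure} of $Z$ is a set $Y$ with $Z\subseteq Y\subseteq V(G)$, partitioned into layers $Y_1,\dots,Y_L$, with two properties.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} Every path of length at most $m$ with both ends in $Y$ lies in $Y$.
\item\label{P2} Each node of $Y_i$ has at most two neighbors in $Y_i\cup\dots\cup Y_L$, so the components of $Y_i$ are paths. A component that is joined to higher layers by two edges has at least $m$ nodes.
\end{enumerate}
Appendix~\ref{app:decomp} contains the proof of the following theorem.
What matters is that the density threshold does not depend on the running time of the marking algorithm.

\begin{theorem}\label{thm:enclosure}
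For every $m\ge2$ there is $\eps_m\ge2^{-O(m)}$, depending only on $m$ and $\Delta$, with the following property.
Fix $c>0$ and a constant-round algorithm that marks each node with probability at most $\eps_m$.
Then, on every $n$-node regular tree, an $(m,O(\log\log n))$-enclosure of the marked nodes can be computed in $O(\log\log n)$ rounds with probability at least $1-n^{-c}$.
\end{theorem}

Several ingredients have precedents.
Sampling by adding edges one at a time goes back to Efthymiou~\cite{Eft12}.
The first stage gives a weak, approximate form of what Lyons~\cite{Lyons17} asked about finitely dependent processes on trees; Spinka~\cite{Spinka20} treated amenable graphs.
Filling long paths between independent ends along a rake-and-compress decomposition~\cite{MR85} is the idea of~\cite{DL26}.
We build the enclosure by first growing and then shrinking a set, as in the search for stable sets in~\cite{CHLPU18}.
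Its analysis uses the known principle that locally generated sets of small density have average degree at most slightly above two; see~\cite{CMP25}.

\section{Sampling procedure}\label{sec:sampling}

The goal of this section is the following lemma.

\begin{lemma}\label{lem:sampling}
Let $\mu$ be a $T$-dependent process, $R\ge1$, and $\eps>0$.
There is a constant-round algorithm whose output on a ball of radius $R$ is within total variation distance $\eps$ of the corresponding marginal of $\mu$.
\end{lemma}

\subsection{Preparing the distribution}

For disjoint $A,B\subseteq V$ and $x\sim\mu$, write
\[
I(A;B)=I(x_A;x_B),\qquad J(A,B)=I\bigl(x_A;x_B\mid x_{V\setminus(A\cup B)}\bigr)
\]
for the mutual information and for its version conditioned on all other nodes.
We call $\mu$ \emph{summable} if $\sum_{H'}J(H,H')<\infty$, where $H$ is a fixed half-tree and $H'$ ranges over the half-trees disjoint from $H$.

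A little noise makes a process summable.
For $\kappa\in(0,1)$, define $\mu_\kappa$ as follows.
Put each node in a set $\xi$ independently with probability $\kappa$, and give the half-edges of these nodes a new label $\bot$.
Label each component of $\TT-\xi$ by an independent sample from the marginal of $\mu$ on that component.

\begin{lemma}\label{lem:summable}
If $\mu$ is $T$-dependent, then so is $\mu_\kappa$, and $\mu_\kappa$ is summable for almost every $\kappa$.
\end{lemma}
\begin{proof}
Let $A$ be finite.
Link two nodes of $A\setminus\xi$ if they are joined by a path of length at most $T$ that avoids $\xi$.
Given $\xi$, the connected classes of this relation carry independent samples from marginals of $\mu$.
The classes depend only on $\xi$ within distance $T/2$ of $A$.
If $\dist(A,B)>T$, then these neighborhoods of $A$ and $B$ are disjoint, and no class of $A\cup B$ meets both sets.
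Hence $\mu_\kappa$ is $T$-dependent.

Fix an edge $uv$ and let $H=H(v,u)$.
Let $\Gamma$ be the component of $\TT-\xi$ that contains $uv$, or the empty set if there is none.
Put $F(\xi)=I_\mu(\Gamma\cap H;\Gamma\setminus H)$.
This function is nonincreasing in $\xi$, and it is bounded by Lemma~\ref{lem:info}(b).
For $w\notin H$, let $H_w$ be the half-tree with root $w$ that is disjoint from $H$.

Let $C$ be $V\setminus H$ or $V\setminus(H\cup H_w)$.
Both $H$ and $C$ are connected or empty.
So, under $\mu_\kappa$, the law of the labels on either set, given $\xi$, depends only on $\xi$ within that set.
Since the labels determine $\xi$, the chain rule gives
\[
I_{\mu_\kappa}(H;C)=I\bigl(x_H;x_C\mid \xi\cap(H\cup C)\bigr)=\E\, I_\mu(\Gamma\cap H;\Gamma\cap C).
\]
Subtracting the two cases, we get $J_{\mu_\kappa}(H,H_w)=\E[F(\xi)-F(\xi\cup\{w\})]$.

The function $\Phi(\kappa)=\E F(\xi)$ is monotone, so it has a finite derivative at almost every $\kappa$.
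Fix such a $\kappa$ and a finite set $W\subseteq V\setminus H$.
Raising the probability of joining $\xi$ only on $W$ decreases $\E F$ by no more than raising it everywhere.
Differentiating, as in Russo's formula~\cite{Russo81}, we obtain
\[
\sum_{w\in W}J_{\mu_\kappa}(H,H_w)\le\sum_{w\in W}\E\bigl[F(\xi\setminus\{w\})-F(\xi\cup\{w\})\bigr]\le-\Phi'(\kappa).\qedhere
\]
\end{proof}

On a ball $B$, the marginals of $\mu$ and $\mu_\kappa$ are within distance $\kappa|B|$, and any $\bot$ in the output can be replaced by a fixed label.
It therefore suffices to prove Lemma~\ref{lem:sampling} for summable $\mu$, which we assume for the rest of the section.

\subsection{Sampling algorithm}

The algorithm has two parameters, an integer $N$ and a real $\delta\in(0,1)$.
We let edges compute as well; each edge is simulated by a randomly chosen endpoint.

\paragraph{Copies and updates.}
Each node $u$ keeps a configuration $x^u$ of the whole tree, called its \emph{copy}.
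Initially the copies are independent samples of $\mu$.
At the end, $u$ outputs its own labels in $x^u$.

To \emph{resample} a set $D$ in a configuration is to redraw the labels on $D$ from $\mu$, conditioned on the labels outside $D$.
This operation preserves $\mu$.
For an edge $e$, let $B_e$ be the set of nodes within distance $T$ of an endpoint of $e$.
Let $D_e^u$ be the union of $B_e$ and the component of $\TT-e$ that does not contain $u$.
An \emph{update named $e$} overwrites $x^u$ on $D_e^u$.
The update is \emph{exact} if it is a resampling of $D_e^u$, conditionally on the \emph{history} of $u$, that is, on its initial copy and all its earlier updates.

\paragraph{Schedule.}
Each edge $e$ draws $k_e\in\{1,\dots,N\}$ and $\varphi_e\in[0,1)$ uniformly.
It is active at the times $j+\varphi_e$ for $j=k_e,\dots,2N$.
The first activation is its \emph{opening}, and the later ones are \emph{exchanges}.

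When $f=uv$ opens, it receives $x^u$ on $H(v,u)\setminus B_f$ and $x^v$ on $H(u,v)\setminus B_f$.
It draws the labels of $B_f$ from $\mu$, conditioned on these two parts.
The resulting configuration becomes the copy of both endpoints.
For each of them, this is an update named $f$.

At an exchange, each endpoint submits the ordered list of updates that it has received from its other edges since the previous activation of $f$.
The edge delivers to the opposite endpoint a list of updates with the same names, but possibly with other values.
For such a name $e$ we have $D_e^u=D_e^v$, and we write $D_e$ when $f$ is clear.
The names in all lists depend only on the schedule.

\paragraph{Delivered values.}
Fix the schedule and an edge $f=uv$.
Let $\mathbf A_i$ and $\mathbf B_i$ be the lists of sets named by $u$ and by $v$ at the $i$th exchange.
A \emph{transcript} is a sequence $\tau_i=(x,a_1,b_1,\dots,a_i,b_i)$, where $x$ is a configuration and $a_j,b_j$ are lists of values for $\mathbf A_j,\mathbf B_j$.
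The transcript $\tau_i^u$ of $u$ records the configuration at the opening, the values $a_j$ that $u$ submitted, and the values $b_j$ delivered to it.
In the transcript $\tau_i^v$, the $b_j$ are submitted and the $a_j$ are delivered.

Let $x^u(\tau_i)$ be the result of writing $a_1,b_1,a_2,b_2,\dots$ onto $x$ in this order.
Define $x^v(\tau_i)$ with the order $b_1,a_1,b_2,a_2,\dots$
Let $\Ker_{\mathbf A}(y)$ be the law of the values obtained by resampling the sets of a list $\mathbf A$ in order, starting from $y$.
We define three laws on transcripts.
In all three, $x\sim\mu$.
\begin{itemize}
\item Under $P$, we draw $a_i\sim\Ker_{\mathbf A_i}(x^u(\tau_{i-1}))$ and $b_i\sim\Ker_{\mathbf B_i}(x^v(\tau_{i-1}))$ independently.
\item Under $Q^u$, we draw $a_i\sim\Ker_{\mathbf A_i}(x^u(\tau_{i-1}))$ and then $b_i\sim\Ker_{\mathbf B_i}(y)$, where $y$ is $x^u(\tau_{i-1})$ overwritten by $a_i$.
\item The law $Q^v$ is defined symmetrically, with $b_i$ drawn first.
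\end{itemize}
Thus $P$ describes plain forwarding, while $Q^u$ and $Q^v$ describe what the endpoints need to see.

Let $P_i,Q_i^u,Q_i^v$ be the laws of $\tau_i$, and let $p_i,q_i^u,q_i^v$ be their densities with respect to their sum.
Call $\tau_i$ \emph{acceptable} if each of its prefixes $\tau_j$, $1\le j\le i$, satisfies
\begin{equation}\label{eq:accept}
(1-\delta)\,p_j(\tau_j)\le\min\{q_j^u(\tau_j),\,q_j^v(\tau_j)\}.
\end{equation}
Let $M_i$ be the measure $(1-\delta)P_i$ restricted to acceptable transcripts.
Then $Q_i^u-M_i$ and $Q_i^v-M_i$ are nonnegative measures.

At its opening, the edge becomes \emph{alive} with probability $1-\delta$, and \emph{dead} otherwise.
While it is alive, the two transcripts coincide.
At the $i$th exchange it acts as follows.
\begin{enumerate}
\item If it is alive and the submitted values extend the common transcript to an acceptable one, it forwards them unchanged.
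\item Otherwise it is dead from now on.
It draws the values $b_i$ for $u$ from $Q_i^u-M_i$, conditioned on $\tau^u_{i-1}$ and on the values $a_i$ submitted by $u$.
It draws the values for $v$ symmetrically.
\end{enumerate}

\paragraph{Implementation.}
A node names other nodes by addresses.
An address lists, for each step of the path, the rank in the port order of the edge taken among the edges that lead away from the start.
Translating addresses between neighbors needs only their own ports, and by invariance $\mu$ is the same measure in every address system.

An activation depends directly only on earlier activations of the same edge or of adjacent edges.
If information travels along a path of $\ell$ edges, the numbers $\varphi_e$ on that path split into at most $2N$ increasing runs.
This has probability at most $(2N)^\ell/\ell!$, and at most $2\Delta^\ell$ such paths end at a given edge.
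So, almost surely, each activation depends on finitely many others.
The output of a node is therefore a well-defined measurable function of the ports and random bits.
Such a function agrees, except with arbitrarily small probability, with a function of finitely many of them.
Hence it suffices to prove the bound of Lemma~\ref{lem:sampling} for the algorithm as described.

\subsection{Analysis}

In the next two lemmas we condition on the schedule and the ports.

\begin{lemma}\label{lem:exact}
All updates are exact.
On the event that an edge is alive after its $i$th exchange, its common transcript has the subprobability law $M_i$.
\end{lemma}
\begin{proof}
We use induction over the activations, which is possible because each depends on finitely many others.

Before $f=uv$ opens, its two sides have not communicated.
So $x^v$ is independent of the history of $u$, and it has law $\mu$ by induction.
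The sets $H(u,v)\setminus B_f$ and $H(v,u)\setminus B_f$ are more than $T$ apart, so they are also independent under $\mu$.
Taking the first from $x^v$ and then drawing $B_f$ is therefore a resampling of $D_f^u$.
The same holds for $v$.
Also $M_0=(1-\delta)\mu$, as required.

For exchanges, we use the rectangle property of two-party protocols.
Let $\rho$ be all the randomness used by nodes and edges inside $H(v,u)$, and let $\rho'$ be the remaining randomness, including that of $f$.
They are independent.
Each message between $u$ and $f$ is a function of the earlier such messages and of only one of $\rho,\rho'$.
Hence $\rho$ and $\rho'$ stay independent conditionally on any initial segment of these messages.
The transcript of $u$ records exactly these messages.
The symmetric statement holds for $v$.

Consider the $i$th exchange, with submitted values $a_i$ and $b_i$.
By induction, $(\tau_{i-1}^u,a_i)$ has the law prescribed by $Q^u$, and $(\tau_{i-1}^v,b_i)$ has the law prescribed by $Q^v$.
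By the rectangle property, given $\tau^u_{i-1}$, the list $a_i$ is independent of the triple formed by $\tau^v_{i-1}$, $b_i$, and the status of $f$.
The same holds with the roles exchanged.
So, if $f$ is alive, the pair $(a_i,b_i)$ extends the common transcript according to $P$.
After the test~\eqref{eq:accept}, the transcript has law $M_i$ on the event that $f$ is still alive.

On the complementary event, $(\tau_{i-1}^u,a_i)$ must then be distributed as the corresponding marginal of $Q_i^u-M_i$.
By rule~2, the transcript $\tau_i^u$ has law $Q_i^u-M_i$ on this event.
Adding the two cases gives $\tau_i^u\sim Q_i^u$.
Thus, given $(\tau_{i-1}^u,a_i)$, the values delivered to $u$ are successive resamplings of its copy.
By the rectangle property they are conditionally independent of $\rho$, and hence of the history of $u$.
So these updates are exact, and likewise for $v$.
\end{proof}

It remains to show that edges rarely die.
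For a name $e$ that crosses $f$, let $S_e$ be the union of the sets in the opposite list of the same exchange.
Define the \emph{cost} of $f$ as
\[
\chi_f=\sum_{e}J(D_e,S_e),
\]
summed over the names that cross $f$ in either direction.
Set $\chi_f=\infty$ if some $D_e$ meets $S_e$.
The cost depends only on the schedule.
If it is finite, then $x^u(\tau_i)=x^v(\tau_i)$ for every transcript.

\begin{lemma}\label{lem:death}
If $\chi_f\le1/2$, then $f$ ends up dead with probability at most $\delta+16\sqrt{2\chi_f}/\delta$.
\end{lemma}
\begin{proof}
We first compare $P$ with $Q^u$.
Given $\tau_{i-1}$, they draw $a_i$ in the same way.
They then draw $b_i$ from $\Ker_{\mathbf B_i}(y)$ and $\Ker_{\mathbf B_i}(y')$, respectively, where $y=x^u(\tau_{i-1})$ and $y'$ is $y$ overwritten by $a_i$.
Under $Q^u$, both $y$ and $y'$ have law $\mu$.
They agree outside the union $S$ of the sets in $\mathbf A_i$.

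Let $\bar\Ker$ be the law of the values obtained by resampling the sets of $\mathbf B_i$ with respect to the marginal of $\mu$ on $V\setminus S$, starting from $y_{V\setminus S}=y'_{V\setminus S}$.
Since resampling preserves $\mu$, the chain rule for relative entropy gives
\[
\E\KL\bigl(\Ker_{\mathbf B_i}(y)\,\|\,\bar\Ker\bigr)=\E\KL\bigl(\Ker_{\mathbf B_i}(y')\,\|\,\bar\Ker\bigr)=\sum_{D\in\mathbf B_i}J(D,S).
\]
By~\eqref{eq:hel}, the expected squared Hellinger distances between the steps of $P$ and $Q^u$ sum to at most $2\chi_f$.
Lemma~\ref{lem:hellinger} yields $\|P-Q^u\|\le8\sqrt{2\chi_f}$, where $\|\cdot\|$ is total variation distance.
The same bound holds for $Q^v$.

Let $E^u$ be the set of full transcripts that have a prefix with $(1-\delta)p_j>q_j^u$.
Splitting by the first such $j$ shows that $Q^u(E^u)\le(1-\delta)P(E^u)$.
Hence $P(E^u)\le\|P-Q^u\|/\delta$.
Define and bound $E^v$ in the same way.
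By Lemma~\ref{lem:exact}, the edge stays alive with probability at least $(1-\delta)(1-P(E^u)-P(E^v))$.
\end{proof}

\begin{lemma}\label{lem:cost}
As $N\to\infty$, the cost $\chi_f$ tends to $0$ in probability.
\end{lemma}
\begin{proof}
By symmetry, it suffices to consider the names $e$ on the side of $v$.
Each crosses $f$ at most once.
Let $d(e)$ be the distance between the nearest endpoints of $e$ and $f$.

Suppose that $d(e)\ge2T$.
On the path from $v$ to $e$, let $y$ and $z$ be the nodes at distance $T$ and $d(e)-T$ from $v$.
Let $H_y\supseteq H_z$ be the half-trees with these roots that point away from $f$.
Then $D_e\subseteq H_z$ and $S_e\subseteq V\setminus H_y$.
So the two sets are disjoint, and $J(D_e,S_e)\le J(H_z,V\setminus H_y)$ by Lemma~\ref{lem:info}(a).
There are finitely many choices of $y$, and each $z$ arises from at most $\Delta^{T+1}$ edges.
By summability, the total contribution of the names with $d(e)\ge\ell$ tends to $0$ as $\ell\to\infty$, uniformly over $N$ and the schedule.

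Now fix $\ell\ge2T$, and let $k\ge\ell$.
A name advances by at least one edge per unit of time until it is dropped.
So $e$ can cross $f$ only during the interval $[k_e,k_e+d(e)+2)$.
With probability tending to $1$ as $N\to\infty$, these intervals are pairwise disjoint for the finitely many edges with $d(e)<k$, on both sides of $f$.
In that case, every $e$ on the side of $v$ with $d(e)<\ell$ has $S_e\subseteq U_k$, where $U_k$ is the set of nodes of $H(v,u)$ at distance at least $k-T$ from $u$.
This set is disjoint from $D_e$, and $J(D_e,S_e)\le J(D_e,U_k)$.
By Lemma~\ref{lem:info}(b,c), the right-hand side tends to $0$ as $k\to\infty$.
Choosing $\ell$, then $k$, and then $N$ large proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sampling}]
Let $B$ be the ball of radius $R$ around $o$.
Choose $\delta$ small and then $N$ large.
By Lemmas~\ref{lem:death} and~\ref{lem:cost}, with probability at least $1-\eps/2$, every edge in $B$ has finite cost and stays alive.
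The endpoints of such an edge hold equal copies right after its last exchange, which takes place after time $2N$.
An update that reaches one of them later is named after an edge at distance at least $N-1$.
It does not touch $B$ if $N>2R+T+1$.
Hence the final copies of all nodes of $B$ agree on $B$, and the output on $B$ equals $x^o_B$.
By Lemma~\ref{lem:exact}, the copy $x^o$ has law $\mu$.
The remaining $\eps/2$ covers the truncation to a constant number of rounds.
\end{proof}

\section{Repair procedure}\label{sec:repair}

In this section $\mu$ is a $T$-dependent process over the alphabet $\Sigma$ of an LCL $\Pi$, with violation probability $p$.
Put $m=2T+3$ and $s=|\Sigma|^2$.

\subsection{Common types and free edges}

The \emph{type} of a directed edge is the ordered pair of labels on its half-edges.
We first find a gap among the probabilities of the $s$ types.
Let $\theta_0=1/s$ and $\theta_{i+1}=\theta_i^2/(8m\Delta s)$.
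One of the intervals $[\theta_{i+1},\theta_i)$, $0\le i\le s$, contains the probability of no type.
Set $\theta=\theta_i$ for this $i$, so that
\begin{equation}\label{eq:theta}
\theta\ge(8m\Delta s)^{-2^{s+1}}.
\end{equation}
A type is \emph{common} if its probability is at least $\theta$.
Common types exist, and by invariance the reverse of a common type is common.
A node is \emph{clean} if it is not violated and all its edges have common types.

\begin{lemma}\label{lem:path}
Assume $p\le\theta^2/(8m)$.
Let $v_0v_1\dots v_{\ell+1}$ be a path with $1\le\ell\le3m$.
Prescribe a common type for $(v_0,v_1)$ and, if $\ell\ge m$, also for $(v_\ell,v_{\ell+1})$.
Then some configuration has the prescribed types and makes $v_1,\dots,v_\ell$ clean.
\end{lemma}
\begin{proof}
A node fails to be clean with probability at most $p+\Delta s\theta_{i+1}\le\theta^2/(4m)$.
So all $\ell$ nodes are clean except with probability at most $3\theta^2/4$.
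The prescribed types occur with probability at least $\theta^2$, because for $\ell\ge m$ the two edges are more than $T$ apart.
\end{proof}

The \emph{patch} of a directed edge $(u,v)$ is the set of nodes of $H(u,v)$ within distance $T$ of $v$.
Its \emph{rim} is the set of nodes of $H(u,v)$ at distance $T+1$ from $v$.
The edge is \emph{free} in a configuration $x$ if, for every common type $a$, there is a configuration that agrees with $x$ on the rim, gives $(u,v)$ the type $a$, and has no violated node in the patch.
A node $v$ is \emph{bad} if it is violated or if some edge $(u,v)$ is not free.
This is determined by the ball of radius $T+1$ around $v$.

\begin{lemma}\label{lem:bad}
Under $\mu$, a node is bad with probability at most $p\,(1+s\Delta^{T+1}/\theta)$.
\end{lemma}
\begin{proof}
Fix $(u,v)$ and a common type $a$.
Let $E$ be the event that the required configuration does not exist for $a$.
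It depends only on the rim, so it is independent of the type of $(u,v)$.
If $E$ holds and that type is $a$, then $x$ itself has a violated node in the patch.
The patch has at most $\Delta^T$ nodes, so $\theta\Pr[E]\le\Delta^Tp$.
A union bound over $a$ and $u$ completes the proof.
\end{proof}

\subsection{Repair algorithm}

Let $\eps_m$ be as in Theorem~\ref{thm:enclosure}, and assume
\begin{equation}\label{eq:cond}
p\le\frac{\theta^2}{8m}\qquad\text{and}\qquad p\,\Bigl(1+\frac{s\Delta^{T+1}}{\theta}\Bigr)\le\frac{\eps_m}{2}.
\end{equation}
On an $n$-node regular tree $G\subseteq\TT$, the algorithm performs four steps.
\begin{enumerate}
\item Run the algorithm of Lemma~\ref{lem:sampling} with $R=T+1$ and $\eps=\eps_m/2$. Call its output $x$, and mark the nodes of $G$ that are bad in $x$.
\item Compute an $(m,L)$-enclosure $Y$ of the marked nodes, with $L=O(\log\log n)$.
\item Going through the layers from $Y_L$ down to $Y_1$, assign types to all edges of $\TT$ that touch $Y$, so that every node of $Y$ is clean. This step ignores $x$.
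\item For each edge $(u,v)$ of $G$ with $u\in Y$ and $v\notin Y$, use the freeness of $(u,v)$ to relabel its patch according to the type assigned in step~3. All other nodes outside $Y$ keep their labels from $x$.
\end{enumerate}

\subsection{Analysis}

\begin{lemma}\label{lem:repair}
Under~\eqref{eq:cond}, the algorithm solves $\Pi$ in $O(\log\log n)$ rounds with high probability.
\end{lemma}
\begin{proof}
Step~1 is a constant-round algorithm.
By Lemma~\ref{lem:bad}, it marks each node with probability at most $\eps_m$.
So Theorem~\ref{thm:enclosure} applies to step~2, and we assume that this step succeeds.

For step~3, first cut every layer component with more than $3m$ nodes into segments of between $m$ and $3m$ nodes.
Ruling sets on paths do this in $O(\log^* n)$ rounds, for all layers in parallel.
Give each cut edge an arbitrary common type.
When a segment or an uncut component is reached, the only edges at it that already have types are cut edges and edges to higher layers.
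By~\ref{P2}, there are at most two of them, and they extend the path at its ends.
If there are two, the path has at least $m$ nodes.
Their types are common, so Lemma~\ref{lem:path} supplies types for all other edges at the path.
Different components of a layer are not adjacent, so they can be handled in parallel.
This takes $O(mL)$ rounds.

In step~4, the node $v$ is not marked, so $(u,v)$ is free.
We check that the relabelings do not interfere.
By~\ref{P1}, no node of $Y\cap H(u,v)$ is within distance $m$ of $u$.
In particular, the patch and its rim avoid $Y$.
Suppose that the patches of two different edges $(u,v)$ and $(u',v')$ in step~4 are at distance at most one.
Then $\dist(u,u')\le2T+3=m$, so $u'\notin H(u,v)$ and $u\notin H(u',v')$.
The two half-trees then point away from each other and are separated by the path from $u$ to $u'$, a contradiction.
Hence the patches are disjoint, and every rim keeps its labels from $x$.

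The constraints at nodes of $Y$ and on their edges hold by step~3.
Those at patch nodes and on their edges hold by freeness.
Every other constraint of $G$ involves only unmarked nodes that keep their labels from $x$, and such nodes are not violated in $x$.
\end{proof}

This gives our result for finitely dependent processes.

\begin{theorem}\label{thm:process}
For every LCL $\Pi$ on regular trees there is a constant $C_\Pi$ with the following property.
If, for some $T\ge1$, a $T$-dependent process has violation probability at most $2^{-C_\Pi T}$, then $\Pi$ can be solved in $O(\log\log n)$ rounds of randomized LOCAL.
\end{theorem}
\begin{proof}
By~\eqref{eq:theta} and Theorem~\ref{thm:enclosure}, both $\theta$ and $\eps_m$ are at least $2^{-O(T)}$, with constants that depend only on $\Delta$ and $|\Sigma|$.
So~\eqref{eq:cond} holds when $C_\Pi$ is large enough, and Lemma~\ref{lem:repair} applies.
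\end{proof}

The main theorem follows by running a quantum algorithm on the infinite tree.

\begin{theorem}\label{thm:main}
Let $\Pi$ be an LCL on regular trees.
Either $\Pi$ can be solved in $O(\log\log n)$ rounds of randomized LOCAL, or every quantum-LOCAL algorithm that solves $\Pi$ with probability at least $1-1/n$ needs $\Omega(\log n)$ rounds.
\end{theorem}
\begin{proof}
Let $n$ be the size of some regular tree.
Suppose that a quantum algorithm solves $\Pi$ on all $n$-node regular trees in $t\ge1$ rounds, where
\begin{equation}\label{eq:n}
\Delta^{2t+5}\,2^{2C_\Pi t}\le n .
\end{equation}
We show that one such $n$ already implies the first alternative.
This suffices, since~\eqref{eq:n} fails only if $t=\Omega(\log n)$.

Run the algorithm on $\TT$.
Tell every node that the size is $n$, and give it random ports and an independent uniform identifier from $\{1,\dots,n\}$.
Any operation left undefined because of repeated identifiers is completed arbitrarily.
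The outputs on a finite set depend only on the operations within distance $t$ of it, and sets with disjoint $t$-neighborhoods have independent outputs~\cite{GKM09,Akbari25}.
These finite marginals are consistent and invariant, so they define a $2t$-dependent process.

Whether $o$ is violated depends on the ball of radius $t+1$ around it, which has at most $\Delta^{t+2}$ nodes.
Its identifiers are distinct except with probability at most $\Delta^{2t+4}/n$.
If they are distinct, the same ball occurs in a legal instance: take the ball of radius $t+2$, and expand leaves until there are $n$ nodes.
The violation probability is therefore at most $(1+\Delta^{2t+4})/n\le2^{-2C_\Pi t}$.
Theorem~\ref{thm:process} applies with $T=2t$.
\end{proof}

\begin{corollary}
Every solvable LCL on regular trees belongs to one of the three classes listed in the introduction.
In particular, if it can be solved in $q(n)$ quantum rounds, then it can be solved in $O(q(n)+\log\log n)$ classical randomized rounds.
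\end{corollary}
\begin{proof}
By~\cite[Corollary~2.4]{Dhar24}, a solvable LCL on regular trees either has deterministic complexity $O(\log n)$, or has complexity $\Theta(n^{1/k})$ in both deterministic LOCAL and randomized online-LOCAL.
The latter model is at least as strong as quantum-LOCAL~\cite{Akbari25}, so the second case gives the third class.
In the first case, apply Theorem~\ref{thm:main}.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Akbari25} A.~Akbari, X.~Coiteux-Roy, F.~d'Amore, F.~Le~Gall, H.~Lievonen, D.~Melnyk, A.~Modanese, S.~Pai, M.-O.~Renou, V.~Rozho\v{n}, and J.~Suomela. Online locality meets distributed quantum computing. In \emph{STOC}, 2025.

\bibitem{BFH16} S.~Brandt, O.~Fischer, J.~Hirvonen, B.~Keller, T.~Lempi\"ainen, J.~Rybicki, J.~Suomela, and J.~Uitto. A lower bound for the distributed Lov\'asz local lemma. In \emph{STOC}, 2016.

\bibitem{BG26} S.~Brandt and T.~G\"ottlicher. A post-quantum lower bound for the distributed Lov\'asz local lemma. In \emph{SODA}, 2026.

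\bibitem{Chang20} Y.-J.~Chang. The complexity landscape of distributed locally checkable problems on trees. In \emph{DISC}, 2020.

\bibitem{CHLPU18} Y.-J.~Chang, Q.~He, W.~Li, S.~Pettie, and J.~Uitto. The complexity of distributed edge coloring with small palettes. In \emph{SODA}, 2018.

\bibitem{CKP19} Y.-J.~Chang, T.~Kopelowitz, and S.~Pettie. An exponential separation between randomized and deterministic complexity in the LOCAL model. \emph{SIAM J. Comput.}, 48(1):122--143, 2019.

\bibitem{CP19} Y.-J.~Chang and S.~Pettie. A time hierarchy theorem for the LOCAL model. \emph{SIAM J. Comput.}, 48(1):33--69, 2019.

\bibitem{CR24} X.~Coiteux-Roy, F.~d'Amore, R.~Gajjala, F.~Kuhn, F.~Le~Gall, H.~Lievonen, A.~Modanese, M.-O.~Renou, G.~Schmid, and J.~Suomela. No distributed quantum advantage for approximate graph coloring. In \emph{STOC}, 2024.

\bibitem{CMP25} E.~Cs\'oka, P.~Mester, and G.~Pete. Quantitative indistinguishability and sparse and dense clusters in factor of IID percolations. arXiv:2512.07740, 2025.

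\bibitem{DL26} F.~d'Amore and H.~Lievonen. Superlogarithmic gap result for LCLs on trees in quantum-LOCAL. arXiv:2608.16854, 2026.

\bibitem{Dhar24} A.~Dhar, E.~Kujawa, H.~Lievonen, A.~Modanese, M.~Muftuoglu, J.~Studen\'y, and J.~Suomela. Local problems in trees across a wide range of distributed models. In \emph{OPODIS}, 2024. Numbering as in arXiv:2409.13795.

\bibitem{Eft12} C.~Efthymiou. A simple algorithm for random colouring $G(n,d/n)$ using $(2+\eps)d$ colours. In \emph{SODA}, 2012.

\bibitem{FLS26} M.~Flin, L.~Li, and J.~Suomela. Quantum advantage for distributed symmetry breaking. arXiv:2609.26788, 2026.

\bibitem{GKM09} C.~Gavoille, A.~Kosowski, and M.~Markiewicz. What can be observed locally? In \emph{DISC}, 2009.

\bibitem{GS17} M.~Ghaffari and H.-H.~Su. Distributed degree splitting, edge coloring, and orientations. In \emph{SODA}, 2017.

\bibitem{Gray11} R.~M.~Gray. \emph{Entropy and Information Theory}. Springer, second edition, 2011.

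\bibitem{Jayram09} T.~S.~Jayram. Hellinger strikes back: a note on the multi-party information complexity of AND. In \emph{APPROX-RANDOM}, 2009.

\bibitem{Lyons17} R.~Lyons. Factors of IID on trees. \emph{Combin. Probab. Comput.}, 26, 2017.

\bibitem{MR85} G.~L.~Miller and J.~H.~Reif. Parallel tree contraction and its application. In \emph{FOCS}, 1985.

\bibitem{NS95} M.~Naor and L.~Stockmeyer. What can be computed locally? \emph{SIAM J. Comput.}, 24(6):1259--1277, 1995.

\bibitem{Russo81} L.~Russo. On the critical percolation probabilities. \emph{Z. Wahrsch. Verw. Gebiete}, 56, 1981.

\bibitem{Spinka20} Y.~Spinka. Finitely dependent processes are finitary. \emph{Ann. Probab.}, 48, 2020.

\end{thebibliography}

\appendix

\section{Preliminaries}\label{app:prelim}

Configurations and transcripts take values in countable products of finite sets, so regular conditional distributions exist.
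We fix versions of them once and for all.
We use the chain rule for mutual information and its continuity along increasing sequences of $\sigma$-fields~\cite{Gray11}.
Logarithms in information quantities are natural.

\subsubsection*{Mutual information}

\begin{lemma}\label{lem:info}
Let $\mu$ be a $T$-dependent process.
\begin{enumerate}[label=(\alph*)]
\item If $A\subseteq A'$, $B\subseteq B'$, and $A'\cap B'=\emptyset$, then $J(A,B)\le J(A',B')$.
\item If only finitely many nodes of $A$ are within distance $T$ of $V\setminus A$, then $I(A;V\setminus A)<\infty$.
\item If $I(A;V\setminus A)<\infty$ and the sets $U_k\subseteq V\setminus A$ decrease to $\emptyset$, then $J(A,U_k)\to0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By the chain rule, $J(A',B)$ is $J(A,B)$ plus a conditional mutual information, which is nonnegative.
The second argument is treated in the same way.

(b) Let $F$ be the finite set in question.
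Then $x_{A\setminus F}$ is independent of $x_{V\setminus A}$.
By the chain rule, $I(A;V\setminus A)$ is at most the entropy of $x_F$.

(c) We have $J(A,U_k)=I(A;V\setminus A)-I(A;V\setminus(A\cup U_k))$, and the second term increases to the first.
\end{proof}

\subsubsection*{Hellinger distance}

Let $\hel^2(\alpha,\beta)=1-\int\sqrt{d\alpha\,d\beta}$.
The function $\hel$ is a metric, and $2\hel^2(\alpha,\beta)\le\KL(\alpha\|\beta)$.
Hence, for every probability measure $\nu$,
\begin{equation}\label{eq:hel}
\hel^2(\alpha,\beta)\le\KL(\alpha\|\nu)+\KL(\beta\|\nu).
\end{equation}
Bounds like the next one are known, see for example~\cite{Jayram09}; we include a proof.

\begin{lemma}\label{lem:hellinger}
Let $P$ and $Q$ be laws of a sequence of length $r$.
Let $\hel_i$ be the Hellinger distance between their conditional laws for the $i$th term, given the earlier terms.
If $\E_Q\sum_i\hel_i^2\le\eta\le1$, then $\|P-Q\|\le8\sqrt\eta$.
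\end{lemma}
\begin{proof}
For each step, take the density of the absolutely continuous part of the conditional law under $P$ with respect to that under $Q$.
Let $\Lambda_i$ be the product of the first $i$ densities.
Then $P\ge\Lambda_rQ$, so $\|P-Q\|\le\E_Q(1-\Lambda_r)_+$.

Let $\sigma$ be the first $i$ with $\Lambda_i>4$, or $r$ if there is none.
Under $Q$, the sequence $\Lambda_i$ is a supermartingale, so $\E\Lambda_\sigma\le1$.
The conditional expectation of $\sqrt{\Lambda_i}$ given the earlier terms is $\sqrt{\Lambda_{i-1}}(1-\hel_i^2)$.
Therefore
\[
\E\sqrt{\Lambda_\sigma}=1-\E\sum_{i\le\sigma}\sqrt{\Lambda_{i-1}}\,\hel_i^2\ge1-2\eta ,
\]
and so $\E(1-\sqrt{\Lambda_\sigma})^2\le4\eta$.
In particular, $Q(\Lambda_\sigma>4)\le4\eta$.
Outside this event, $\Lambda_r=\Lambda_\sigma$.
Hence $\E(1-\Lambda_r)_+\le4\eta+2\,\E|1-\sqrt{\Lambda_\sigma}|\le4\eta+4\sqrt\eta$.
\end{proof}

\section{Hierarchical decomposition around a sparse set}\label{app:decomp}

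Here we prove Theorem~\ref{thm:enclosure}.
We give a deterministic algorithm, show that it can fail only in the presence of a deep subdivided binary tree, and then bound the probability of such a tree.

\subsection{An algorithm for the decomposition}

We use one operation that grows a set and one that shrinks it.
Let $\join(S)$ be the union of $S$ and all paths of length at most $4m$ with both ends in $S$.
The \emph{closure} of $S$ is $\cl(S)=\bigcup_i\join^i(S)$.

Let $Z\subseteq S$ and $\ell\ge2$.
Degrees are taken in the subgraph induced by $S$.
A node of $S$ is \emph{thin} if it is not in $Z$ and has degree at most two.
A \emph{strand} is a component of the set of thin nodes.
The \emph{erosion} $\er_{Z,\ell}(S)$ is obtained by deleting every strand that has at least $\ell$ nodes or contains a node of degree less than two.

Given the set $Z$ of marked nodes of $G$ and an integer $k$, the algorithm is as follows.
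\begin{enumerate}
\item Compute $W'=\join^{k+1}(Z)$.
\item Compute $Y=\er_{Z,m}^{2k+2}(W')$.
\item Apply $\er_{\emptyset,m}$ to $Y$ a total of $k+1$ times, and let $Y_i$ be the set deleted by the $i$th application.
\end{enumerate}
Each operation takes $O(m)$ rounds, so the total is $O(mk)$.
All these sets stay inside $G$.

\subsection{Correctness of the decomposition algorithm}

\begin{lemma}\label{lem:erosion}
Write $\er=\er_{Z,\ell}$.
\begin{enumerate}[label=(\alph*)]
\item If $Z\subseteq S\subseteq S'\subseteq V$, then $\er(S)\subseteq\er(S')$.
\item In any graph, a path in $S$ of length at most $\ell$ with both ends in $\er(S)$ lies in $\er(S)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $v\in\er(S)$ be thin in $S'$.
It is then thin in $S$, and its strand in $S$ has fewer than $\ell$ nodes, all of degree two.
A node of this strand that is thin in $S'$ has the same two neighbors in $S'$.
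So the strand of $v$ in $S'$ is part of its strand in $S$, and it survives.

(b) A thin interior node of the path has no neighbors in $S$ except its two neighbors on the path.
A deleted strand avoids the ends, so if it meets the path, it lies in the interior.
It then has fewer than $\ell$ nodes, all of degree two, a contradiction.
\end{proof}

A \emph{$k$-fork} is a subtree obtained from the complete binary tree of height $k$ by replacing each edge with a path of length between $1$ and $2m$.
Its root is the root of the binary tree.

\begin{lemma}\label{lem:descent}
Let $v\in\er_{Z,m}^j(S)$ with $j\ge1$, and let $u$ be a neighbor of $v$ in $\TT$.
There is a rooted binary tree whose nodes belong to $S\cap H(u,v)$, with the following properties.
Its root is within distance $m-1$ of $v$.
Each leaf is in $Z$ or has depth $j-1$.
Each other node is joined to its two children by paths in $S$ of length at most $m$, which lead away from $u$ in different directions.
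\end{lemma}
\begin{proof}
Let $S'=\er_{Z,m}^{j-1}(S)$.
If $v$ is not thin in $S'$, put $w=v$.
Otherwise its strand has fewer than $m$ nodes, all of degree two.
Follow it away from $u$, and let $w$ be the first node that is not thin.
Take $w$ as the root.
If $w\in Z$ or $j=1$, we are done.
Otherwise $w$ has at least three neighbors in $S'$, and two of them, $v_1$ and $v_2$, lead away from $u$.
Apply induction to $(w,v_1)$ and $(w,v_2)$.
\end{proof}

\begin{lemma}\label{lem:correct}
If $W=\cl(Z)$ contains no $k$-fork, then the algorithm outputs an $(m,k+1)$-enclosure of $Z$.
\end{lemma}
\begin{proof}
Write $\er=\er_{Z,m}$.
Clearly $Z\subseteq Y\subseteq W'\subseteq W$.
The main step is to show that
\begin{equation}\label{eq:sandwich}
\er^{2k+2}(W)\subseteq W'.
\end{equation}
Let $u\in\er^{2k+2}(W)\setminus Z$.
It has at least two neighbors in $\er^{2k+1}(W)$.
Let $v$ be one of them, and take the binary tree of Lemma~\ref{lem:descent} with $j=2k+1$.
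Call a node $w$ of this tree \emph{$i$-anchored} if the half-tree with root $w$ that points away from $u$ contains a node of $\join^i(Z)$ within distance $m$ of $w$.

Suppose that $w$ has depth at most $2k-2$ and is not $(i+1)$-anchored.
Then neither $w$ nor its children are in $Z$, so each child $c$ of $w$ has two children.
If both of these were $i$-anchored, a path of length at most $4m$ through $c$ would join two nodes of $\join^i(Z)$.
Then $c\in\join^{i+1}(Z)$, and $w$ would be $(i+1)$-anchored.
So each child of $w$ has a child that is not $i$-anchored.

If the root were not $k$-anchored, repeating this argument $k$ times would give a $k$-fork in $W$.
Hence the root is $k$-anchored, and $H(u,v)$ contains a node of $\join^k(Z)$ within distance $2m$ of $u$.
This holds for two different neighbors $v$, so $u\in\join^{k+1}(Z)$.
This proves~\eqref{eq:sandwich}.

For~\ref{P1}, take a path of length at most $m$ with both ends in $Y$.
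It lies in $W$, because $W$ is a closure.
By Lemma~\ref{lem:erosion}(a), its ends lie in $\er^{2k+2}(W)$.
By repeated use of Lemma~\ref{lem:erosion}(b), so does the whole path.
By~\eqref{eq:sandwich}, the path lies in $W'$.
Lemma~\ref{lem:erosion}(b), applied now to the erosions of $W'$, shows that it lies in $Y$.

If a node survived step~3, then Lemma~\ref{lem:descent}, with $\emptyset$ in place of $Z$ and $j=k+1$, would give a $k$-fork in $Y$.
So the layers partition $Y$.
Each component of a layer is a deleted strand.
If two edges join it to higher layers, all its nodes have degree two, so it was deleted for having at least $m$ nodes.
This proves~\ref{P2}.
\end{proof}

\subsubsection*{Progress}

Set
\[
\gamma=\frac1{64m},\qquad \alpha=\frac12\bigl(e\,2^{\Delta+3}\bigr)^{-1/\gamma},\qquad \eps_m=\frac{\alpha}{32m}.
\]
We first show that deep forks become unlikely, by running the marking algorithm on auxiliary graphs in which all small sets are nearly acyclic.
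The next lemma is a standard first-moment estimate.

\begin{lemma}\label{lem:graphs}
There are $\Delta$-regular multigraphs $G_n$ on $n$ nodes, for all large even $n$, with the following properties.
Every set of $j\le\alpha n$ nodes spans at most $(1+\gamma)j$ edges.
For every fixed $r$, all but $o(n)$ of the balls of radius $r$ are acyclic.
\end{lemma}
\begin{proof}
Match the $\Delta n$ half-edges uniformly at random.
The expected number of cycles of each fixed length is bounded, which gives the second property with probability $1-o(1)$.

If a set of $j\le\alpha n$ nodes spans $t=\lceil(1+\gamma)j\rceil$ edges, choose one half-edge from each of them.
There are at most $2^{\Delta j}$ choices.
Expose the partners one at a time.
Each lies in the set with probability at most $\Delta j/(\Delta n-2t)\le2j/n$, because $2t\le\Delta j$.
So the first property fails with probability at most
\[
\sum_{1\le j\le\alpha n}\Bigl(\frac{en}{j}\Bigr)^j2^{\Delta j}\Bigl(\frac{2j}{n}\Bigr)^{(1+\gamma)j}
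\le\sum_{j\ge1}\bigl(e\,2^{\Delta+1}(2\alpha)^\gamma\bigr)^j=\sum_{j\ge1}4^{-j}=\frac13.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:vanish}
Let a constant-round algorithm mark a set $Z'\subseteq V$, each node with probability at most $2\eps_m$.
The probability that $\cl(Z')$ contains a $k$-fork with root $o$ tends to $0$ as $k\to\infty$.
\end{lemma}
\begin{proof}
Run the algorithm on $G_n$, leaving unmarked the nodes whose view contains a cycle.
Each mark depends on boundedly many others.
By Chebyshev's inequality, with probability $1-o(1)$ at most $z=\lceil3\eps_mn\rceil$ nodes are marked.
Assume this, and note that $8mz\le\alpha n$ for large $n$.

Starting from the marked set, repeatedly add a path of length at most $4m$ whose ends are in the current set and whose interior is nonempty and outside it.
Each addition raises the number of spanned edges minus the number of nodes by at least one.
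After $2z$ additions, the set would have at most $8mz$ nodes, and at least $z$ more edges than nodes.
Since $\gamma\cdot8mz<z$, this contradicts Lemma~\ref{lem:graphs}.
So the procedure stops at a set $W_n$ with $|W_n|\le\alpha n$ and $\join(W_n)=W_n$.

Now write $\er=\er_{\emptyset,4m}$, and let $S\subseteq W_n$.
Let $X$ be the sum of $\deg(v)-2$ over the nodes of degree at least three in $S$.
The set $S$ spans at most $(1+\gamma)|S|$ edges, and erosion deletes all nodes of degree less than two.
Therefore
\[
X\le2\gamma|S|+2\bigl(|S|-|\er(S)|\bigr).
\]
A surviving strand has fewer than $4m$ nodes.
It is either attached to a node of degree at least three, or it is a short cycle; short cycles cover $o(n)$ nodes of $G_n$.
Since $d\le3(d-2)$ for $d\ge3$, we get $|\er(S)|\le12mX+o(n)$.
Combining the two bounds,
\[
|\er(S)|\le\beta|S|+o(n),\qquad\text{where }\beta=\frac{24m+1/2}{24m+1}<1 .
\]
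Hence $|\er^k(W_n)|\le\beta^kn+o(n)$ for each fixed $k$.

If $S$ contains a $(j+1)$-fork with $j\ge1$, then $\er(S)$ contains the $j$-fork formed by its top levels.
Indeed, the branch nodes at depths $1,\dots,j$ have degree at least three.
All other nodes of that $j$-fork lie on paths of length at most $4m$ between them, and Lemma~\ref{lem:erosion}(b) applies.
So the root of every $(k+1)$-fork in $W_n$ lies in $\er^k(W_n)$.

For fixed $i$ and $k$, the event that $\join^i(Z')$ contains a $(k+1)$-fork with root $o$ depends on a ball of bounded radius.
The corresponding event has the same probability at all but $o(n)$ nodes of $G_n$, and there it implies membership in $\er^k(W_n)$.
Averaging over the nodes and letting $n\to\infty$ bounds this probability by $\beta^k$.
Forks are finite, so letting $i\to\infty$ gives the same bound for $\cl(Z')$.
\end{proof}

Independence of distant half-trees now turns this convergence into doubly exponential decay.

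\begin{lemma}\label{lem:decay}
Let a constant-round algorithm mark a set $Z_\infty\subseteq V$, each node with probability at most $\eps_m$.
Let $f_k$ be the probability that $\cl(Z_\infty\cup\{o\})$ contains a $k$-fork with root $o$.
Then $f_k\le2^{-2^{\Omega(k)}}$ for all large $k$.
\end{lemma}
\begin{proof}
Obtain $Z'$ from $Z_\infty$ by adding each node independently with probability $\eps_m$.
With probability at least $\eps_mf_k$, the set $\cl(Z')$ contains a $k$-fork with root $o$.
By Lemma~\ref{lem:vanish}, we get $f_k\to0$.

For every set $S$ and every half-tree $H$ with root $v$,
\begin{equation}\label{eq:half}
\cl(S)\cap H\subseteq\cl\bigl((S\cap H)\cup\{v\}\bigr).
\end{equation}
To see this, note that the union of the right-hand side with $V\setminus H$ contains $S$ and is unchanged by $\join$.

Let $t$ be an integer larger than the running time of the marking algorithm.
Suppose that $\cl(Z_\infty\cup\{o\})$ contains a $(k+t)$-fork with root $o$.
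Choose branch nodes $v_1$ and $v_2$ at depth $t$, one in each half of the fork.
Let $H_1$ and $H_2$ be the half-trees with these roots that point away from $o$.
By~\eqref{eq:half}, for $i=1,2$, the set $\cl((Z_\infty\cap H_i)\cup\{v_i\})$ contains a $k$-fork with root $v_i$.
For fixed $v_1,v_2$, each of these two events has probability at most $f_k$.
They are independent, since $\dist(H_1,H_2)\ge2t$.
Both nodes are within distance $2mt$ of $o$, so the number of pairs is at most a constant $A\ge1$ that does not depend on $k$.
Hence
\[
f_{k+t}\le A f_k^2 .
\]
Choose $k_0$ with $Af_{k_0}\le1/2$.
By induction, $Af_{k_0+it}\le2^{-2^i}$ for all $i\ge0$.
The lemma follows because $f_k$ is nonincreasing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:enclosure}]
The number $\eps_m$ defined above is at least $2^{-O(m)}$.
Let $Z_\infty$ be the marked set on $\TT$, and let $Z=Z_\infty\cap V(G)$.
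By Lemma~\ref{lem:decay}, there is $k=O(\log\log n)$ with $f_k\le n^{-c-1}$.
The set $\cl(Z)$ is contained in both $V(G)$ and $\cl(Z_\infty)$.
By a union bound over the $n$ possible roots, it contains no $k$-fork with probability at least $1-n^{-c}$.
In that case, Lemma~\ref{lem:correct} shows that the algorithm computes an $(m,k+1)$-enclosure of $Z$, and it does so in $O(mk)=O(\log\log n)$ rounds.
\end{proof}

\end{document}
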